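\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Main Result}
\newtheorem*{openq}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\REV}{\mathsf{Rev}}
\newcommand{\wsmc}{\mathrm{WSMC}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Approximation Scheme for a Unit-Demand Buyer\\ with Independent Items via Price Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari, Mohan, Schvartzman, Singla and Weinberg proved that for one unit-demand buyer with independent, possibly unbounded values for $n$ items, a $(1-\eps)$-optimal mechanism of quasi-polynomial symmetric menu complexity can be found in quasi-polynomial time. We give a short, self-contained proof of this theorem, with a slightly better dependence on $\eps$.

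Most of the original proof goes into restructuring the expensive options of an optimal menu. We avoid that work. By pigeonhole, some wide band of prices carries almost no revenue. The options below the band are kept as they are. The revenue above it is bounded by Myerson's payment identity, and is recovered by adding one posted price per item. What remains is a rounding step and a linear program.
\end{abstract}

\section{Introduction}

A seller with one item and one buyer can do no better than to post a price~\cite{Mye81}. With several items the picture changes, even if the buyer wants only one of them and her values are independent. Lotteries can then earn strictly more than any item pricing~\cite{CMS15}, and the optimal menu of lotteries is computationally intractable~\cite{CDOPSY15}. Item prices do recover a constant fraction of the optimum~\cite{CHK07,CHMS10,CMS15,JL24}.

Kothari, Mohan, Schvartzman, Singla and Weinberg~\cite{KMSSW19} showed that the seller can come arbitrarily close to the optimum in quasi-polynomial time. Their theorem needs no assumption on the tails of the distributions, and this generality accounts for most of its proof. The purpose of this paper is to show that the tails can be handled in about a page.

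\subsection{Main Result: A Short Proof of Quasi-Polynomial Complexity}

We prove both parts of the main theorem of~\cite{KMSSW19} (Theorem~4.5 there), in the same input model. The symmetric menu complexity of a menu is, roughly, its number of options up to permutations of the items.

\begin{informal}[Informal, see Theorem~\ref{thm:main}]
For a unit-demand buyer with arbitrary independent values for $n$ items, some menu of symmetric menu complexity $n^{\ln(n/\eps)^{O(1/\eps^6)}}$ earns a $(1-\eps)$ fraction of the optimal revenue. Such a menu can be computed within the same bound on time.\footnote{The bound in~\cite{KMSSW19} is $n^{O(\ln(n/\eps))^{1/\eps^7}}$. The exponent $1/\eps^7$ is stated there without its constant factor, which is visible in their Proposition~9.8.}
\end{informal}

\subsection{Key Step: Removing the Tails via a Gap in the Prices}

Rare, very high values can supply a constant fraction of the revenue, and they cannot be treated in isolation: a cheap option that awards item $i$ with high probability limits what can be charged for $i$ itself. Building on Babaioff, Gonczarowski and Nisan~\cite{BGN17}, the proof in~\cite[Section~8]{KMSSW19} deals with this in four stages. It discards types with two high values, rewrites each expensive option so that it awards a single item, trims these options to two per item, and then transfers the menu to and from a truncated distribution. Along the way it uses a concentration inequality of Schechtman, revenue bounds from~\cite{RW15}, ironed virtual values, and repeated perturbation arguments.

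We never edit an expensive option. For thresholds $H$ and $T=H/\eps$, we split each payment $p$ as
\begin{equation}\label{eq:split}
p \;=\; p\cdot\I(p\le H)\;+\;\min\{p,T\}\cdot \I(p>H)\;+\;(p-T)^+ .
\end{equation}
The first term is earned by the options priced at most $H$. The second is negligible for one of $1/\eps$ geometrically spaced choices of $H$. The third is a single-item quantity, up to an error of the second-highest value. Because $H\ll T$, the prices of the cheap options hardly affect the third term. This same gap lets us recover that term by adding $n$ options, with no change to the others.

The pigeonhole argument may make $T$ exponential in $1/\eps$. We can afford this because we charge rounding errors to the \emph{expected} truncated maximum value, which is at most $1+\ln T$ after normalization. The bound in~\cite[Lemma~9.7]{KMSSW19} is linear in the truncation point.

\subsection{Related Work}

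The closest work is~\cite{KMSSW19}, and we know of no other proof of its main theorem. The recent account of Jin and Lu~\cite{JL24} lists no further approximation scheme for this problem. Schemes for the different benchmark of deterministic item pricing appear in~\cite{CD11,BGPT25}.

We keep two ideas of~\cite{KMSSW19}. One is the objective ``revenue plus weighted leftovers.'' The other is to create symmetry by rounding probabilities, with an error that is small because the buyer receives only one item. The linear program for symmetric instances is due to Daskalakis and Weinberg~\cite{DW12}. Discounting prices to absorb a perturbation is an argument usually attributed to Nisan~\cite{BBHM05,CHK07}. We prove the versions of all of these that we need.

Our treatment of the tails is the new part, although its ingredients are familiar. Separating cheap from expensive options, neglecting a second high value, and invoking Myerson's theory for the expensive part all go back to~\cite{BGN17}. Reducing to one item by freezing the other values appears in~\cite{HN17}, and paying for such a reduction with the second-highest value appears in~\cite{CMS15}. Discarding the least valuable of $1/\eps$ bands is the shifting technique of~\cite{HM85}. Menus are split into price bands, for a constant-factor purpose, in~\cite{PSW22}.

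\subsection{Discussion and Open Problems}

The reduction in~\cite{KMSSW19} applies to all valuations that are subadditive over independent items, and it has further corollaries there. We reprove the main theorem only, and make no claim about those extensions. Our proof also does not settle the following question from that paper.

\begin{openq}[\cite{KMSSW19}]
Can the running time, or the symmetric menu complexity, be made polynomial in $n$ for each fixed $\eps$?
\end{openq}

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the model and a normalization. Sections~\ref{sec:over1} and~\ref{sec:over2} state four propositions and deduce the theorem from them. Sections~\ref{sec:proofs1} and~\ref{sec:proofs2} prove the propositions. The only outside tools are Hoeffding's inequality and polynomial-time linear programming.

\section{Preliminaries}\label{sec:prelim}

\subsection{Menus and Revenue}

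There are $n\ge2$ items. The buyer's type $v\in\mathbb{R}_+^n$ is drawn from $D=\prod_i D_i$, and she values a set of items at its largest $v_i$. We write $v_{(1)}\ge v_{(2)}$ for the two largest coordinates of $v$, and $s_i:=\max_{j\ne i}v_j$.

An \emph{option} is a pair $(x,p)$, with a lottery $x\in\Delta:=\{x\in\mathbb{R}^n_+:\sum_i x_i\le1\}$ and a price $p\ge0$. It gives utility $v\cdot x-p$. A \emph{menu} is a closed set of options containing $(0,0)$. The \emph{favorites} of $v$ are the options of maximum utility. They cost at most $v_{(1)}$ and form a nonempty compact set.

Let $\REV_M(D)$ be the expected price of the most expensive favorite in $M$, and $\REV^-_M(D)$ that of the cheapest. A lower bound on $\REV^-_M(D)$ thus holds however ties are broken. The benchmark is $\REV(D):=\sup_M\REV_M(D)$, which we assume finite, as in~\cite{KMSSW19}.

These conventions do not lower the benchmark. If a type buys a random \emph{set}, award her only her best item in that set: her utility is unchanged, and no other type likes the option more than before. Taking the closure of a menu preserves every existing favorite.

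\subsection{Symmetric Menu Complexity}

\begin{defn}[Weak symmetric menu complexity~\cite{KMSSW19}]
An \emph{orbit} is a set $\{(\sigma x,p):\sigma\in\Sigma\}$, where $(x,p)$ is an option and $\Sigma$ is a group of permutations of the items. We write $\wsmc(M)$ for the least number of orbits, possibly under different groups, whose union is $M$.
\end{defn}

\subsection{The Computational Problem}

For $t\ge0$, define the \emph{tail revenue} of item $i$ by
\[ r_i(t):=\sup_{\rho\ge t}\ \rho\cdot\Pr[v_i\ge\rho]. \]
Following~\cite{KMSSW19}, the algorithm may sample from $D$. It may also query $r_i(t)$, together with a price $\rho\ge t$ that attains a $(1-\eps)$ fraction of this supremum. We count a query, or an arithmetic operation on its answer, as one step. The output is an \emph{implicit description} of a menu, that is, a program which returns a favorite of any given type. A time bound applies both to finding this program and to running it (up to a polynomial in the length of its input).

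\subsection{Normalization}

\begin{lemma}\label{lem:norm}
Unless all values are almost surely zero, $O(n\log n)$ queries suffice to find $R>0$ with $\sum_i r_i(R)\le R$ and $\REV(D)\ge R/4$.
\end{lemma}

\begin{proof}
Start from $R_0:=\max_i r_i(0)$, and double $R$ until $\sum_i r_i(R)\le R$. The sum never exceeds $nR_0$, so this takes at most $\lceil\log_2 n\rceil$ doublings. If $R=R_0$, selling a single item shows $\REV(D)\ge R$.

Otherwise there are prices $\rho_i\ge R/2$ with $\sum_i\rho_i\Pr[v_i\ge\rho_i]>R/2$. Post them. If some item is affordable with probability at least $1/2$, the revenue is at least $R/4$. If not, then by independence each $i$ is the only affordable item with probability at least $\frac12\Pr[v_i\ge\rho_i]$, and the revenue is again at least $R/4$.
\end{proof}

From now on we rescale so that $R=1$. Then $\REV(D)\ge1/4$, so additive errors of $O(\eps)$ are acceptable. Moreover, for all $t\ge1$,
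\begin{equation}\label{eq:tail}
\sum_i r_i(t)\le1\qquad\text{and hence}\qquad\sum_i\Pr[v_i\ge t]\le\frac1t .
\end{equation}

\section{Overview: Reduction to Cheap Menus}\label{sec:over1}

Let $\eps=1/K$ for an integer $K\ge2$. A \emph{scale} is a number $H\in\{K,K^2,\dots,K^K\}$. Given a scale, we set $T:=KH$ and $r_i:=r_i(T)$. Note that
\begin{equation}\label{eq:scale}
1/H\le\eps,\qquad H/T=\eps,\qquad 1+\ln T\le1+(K+1)(K-1)=1/\eps^2 .
\end{equation}

\begin{defn}[Cheap menus and leftovers]
A menu $M$ is \emph{cheap} if all of its prices are at most $H$. Its \emph{leftover} of item $i$ is $\ell_i(M):=1-\max_{(x,p)\in M}x_i$.
\end{defn}

The next two propositions say that it suffices to maximize revenue plus $\sum_i r_i\ell_i$ over cheap menus. Informally, the part of item $i$ that no cheap option hands out can still be sold to the tail of $D_i$.

\begin{proposition}\label{prop:upper}
For every menu $M$ there are a scale $H$ and a cheap menu $M_0\subseteq M$ such that
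\[ \REV_{M_0}(D)+\sum_i r_i\,\ell_i(M_0)\ \ge\ (1-3\eps)\REV_M(D)-5\eps . \]
\end{proposition}

\begin{proposition}\label{prop:lower}
Fix a scale and a cheap menu $M$. Let $\rho_i\ge T$ satisfy $\rho_i\Pr[v_i\ge\rho_i]\ge(1-\eps)r_i$. Form $M^+$ by adding to $M$, for each $i$, the option to buy item $i$ outright at price $\max\{H,\ \ell_i(M)\rho_i-H\}$. Then
\[ \REV^-_{M^+}(D)\ \ge\ \REV^-_M(D)+\sum_i r_i\,\ell_i(M)-4\eps . \]
\end{proposition}

\section{Overview: Symmetries and the Approximation Scheme}\label{sec:over2}

Fix a scale. We now round the instance so that only polylogarithmically many kinds of item remain. Let $\delta:=\eps^4$. For $b>0$ and $t\ge0$, let $\lfloor t\rfloor_b$ be the largest of $0,\,b,\,b(1+\delta),\,b(1+\delta)^2,\dots$ that is at most $t$. Thus
\begin{equation}\label{eq:round}
0\le t-\lfloor t\rfloor_b\le\delta t+b .
\end{equation}

\begin{defn}[Rounded instance]\label{def:round}
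Let $L$ be the set of nonzero values of $\lfloor t\rfloor_\delta$ for $t<T$. Put $m:=|L|$ and $\eta:=\delta/(nmT)$. For $z\in L$, let
\[ q_{iz}:=\Pr\big[v_i<T\text{ and }\lfloor v_i\rfloor_\delta=z\big], \]
and let $\hat q_{iz}\ge0$ be any estimate with $q_{iz}-\eta\le\hat q_{iz}\le q_{iz}$. Set $\tilde q_{iz}:=\lfloor\hat q_{iz}\rfloor_\eta$ and $\tilde r_i:=\lfloor r_i\rfloor_\eta$.

Under the product distribution $\tilde D$, item $i$ has value $z\in L$ with probability $\tilde q_{iz}$, and value $0$ otherwise. Two items are in the same \emph{class} if they have the same $\tilde r_i$ and the same vector $(\tilde q_{iz})_{z\in L}$. Let $c$ be the number of classes, and let $\Sigma$ be the group of permutations that preserve every class.
\end{defn}

For a menu $M$, let $M'$ denote $M$ with all prices multiplied by $1-\eps$. If $M$ is cheap, then $M'$ is cheap and has the same leftovers.

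\begin{proposition}\label{prop:couple}
For every cheap menu $M$,
\[ \REV^-_{M'}(\tilde D)\ge(1-\eps)\REV_M(D)-4\eps\qquad\text{and}\qquad\REV^-_{M'}(D)\ge(1-\eps)\REV_M(\tilde D)-4\eps . \]
\end{proposition}

\begin{proposition}\label{prop:lp}
Let $N:=(n+1)^{mc}$. In time $\poly(N,K)$ one can compute the maximum of
\[ \Phi(M):=\REV_M(\tilde D)+\sum_i\tilde r_i\,\ell_i(M) \]
over cheap menus, and a maximizer that consists of $(0,0)$ and at most $N$ orbits under $\Sigma$.
\end{proposition}

These four propositions give the theorem.

\begin{theorem}\label{thm:main}
Let $D$ be unit-demand over $n\ge2$ independent items with $\REV(D)<\infty$, and let $0<\eps\le1/2$. There is a menu $M$ with
\[ \REV^-_M(D)\ge(1-\eps)\REV(D)\qquad\text{and}\qquad\wsmc(M)\le n^{\ln(n/\eps)^{O(1/\eps^6)}} . \]
An implicit description of such a menu can be found in time $n^{\ln(n/\eps)^{O(1/\eps^6)}}$, with probability at least $1-2^{-n}$. If the probabilities $\Pr[v_i\ge t]$ are available, the algorithm is deterministic.
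\end{theorem}

\begin{proof}
We prove a guarantee of $1-77\eps$ for $\eps=1/K$. The theorem follows on replacing $\eps$ by $1/\lceil77/\eps\rceil$.

\emph{Algorithm.} Normalize by Lemma~\ref{lem:norm}. For each of the $K$ scales, build the rounded instance and maximize $\Phi$. Let $V$ be the largest of the $K$ maxima, attained by the menu $A$. Output $(A')^+$, formed at the scale of $A$.

If the $q_{iz}$ are not available, estimate them from $\poly(n,T)$ samples. By Hoeffding's inequality, with probability at least $1-2^{-n}$ all empirical frequencies, at all scales, are within $\eta/2$ of the truth. Subtracting $\eta/2$ and clipping at $0$ then gives valid $\hat q_{iz}$.

\emph{Revenue.} Take any menu $M$, and let $H$ and $M_0$ be given by Proposition~\ref{prop:upper}. By \eqref{eq:tail} and~\eqref{eq:round}, $\sum_i(r_i-\tilde r_i)\le\delta+n\eta\le\eps$. So the first half of Proposition~\ref{prop:couple} gives
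\[ V\ \ge\ \Phi(M_0')\ \ge\ (1-\eps)\Big(\REV_{M_0}(D)+\sum_i r_i\ell_i(M_0)\Big)-5\eps\ \ge\ (1-4\eps)\REV_M(D)-10\eps . \]
Hence $V\ge(1-4\eps)\REV(D)-10\eps$. At the scale of $A$, Proposition~\ref{prop:lower}, the second half of Proposition~\ref{prop:couple}, and $r_i\ge\tilde r_i$ give
\[ \REV^-_{(A')^+}(D)\ \ge\ (1-\eps)V-8\eps\ \ge\ (1-5\eps)\REV(D)-18\eps\ \ge\ (1-77\eps)\REV(D), \]
where the last step uses $\REV(D)\ge1/4$.

\emph{Size and time.} Since $\ln T=O(K\ln K)$, we have $m=O(\delta^{-1}\ln(T/\delta))=O(K^5\ln K)$. Each $\tilde q_{iz}$ and $\tilde r_i$ lies in $[0,1]$, so it takes one of $J=O(\delta^{-1}\ln(1/\eta))\le K^{O(1)}\ln n$ values. Therefore
\[ mc\ \le\ mJ^{m+1}\ \le\ \ln(nK)^{O(K^5\ln^2K)}\ \le\ \ln(nK)^{O(K^6)} . \]
The output is a union of at most $N+n+1$ orbits, counting each single option as an orbit of the trivial group. It is found in time $\poly(N,K^K)$. Both quantities are within the claimed bound. Finally, a given type finds her best option in a $\Sigma$-orbit by ordering the lottery like her values within each class. She therefore finds a favorite in time $\poly(N)$.
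\end{proof}

\section{Outline and Proofs: Reduction to Cheap Menus}\label{sec:proofs1}

Steps 1 and 2 bound the last two terms of \eqref{eq:split}, and together prove Proposition~\ref{prop:upper}. In these steps $M$ is an arbitrary menu, and $p=p(v)$ is the price of the most expensive favorite of $v$. Step 3 proves Proposition~\ref{prop:lower}.

\subsection{Step 1: Finding a Gap}

\begin{lemma}\label{lem:gap}
Some scale satisfies $\E[\min\{p,T\}\cdot\I(p>H)]\le3\eps\,\REV_M(D)$.
\end{lemma}

\begin{proof}
Fix $p$ and consider $\sum_{k=1}^K\min\{p,K^{k+1}\}\cdot\I(p>K^k)$. If its last nonzero term has index $j$, then that term is at most $p$, and the earlier terms total at most $K^2+\dots+K^j\le2K^j<2p$. So the sum is at most $3p$. Take expectations and choose the smallest of the $K$ terms.
\end{proof}

\subsection{Step 2: Bounding the Payments Above the Gap}

\begin{lemma}\label{lem:excess}
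Fix any scale. Let $M_0$ consist of the options of $M$ priced at most $H$, and let $\ell_i:=\ell_i(M_0)$. Then $\E[(p-T)^+]\le\sum_i r_i\ell_i+5\eps$.
\end{lemma}

\begin{proof}
Let $X_i:=(p-T-s_i)^+$. If $p>T$, then $v_{(1)}>T$, and the top item $i$ has $s_i=v_{(2)}$. Hence
\begin{equation}\label{eq:excess}
(p-T)^+\ \le\ \sum_i X_i+v_{(2)}\cdot\I(v_{(1)}>T).
\end{equation}
By independence and \eqref{eq:tail}, $\Pr[v_{(2)}\ge t]\le(\sum_i\Pr[v_i\ge t])^2\le t^{-2}$ for $t\ge1$. So the last term of \eqref{eq:excess} has expectation at most
\[ H\Pr[v_{(1)}>T]+\E[(v_{(2)}-H)^+]\ \le\ \frac HT+\int_H^\infty\frac{dt}{t^2}\ \le\ 2\eps . \]
Since $\sum_i r_i\le1$, it remains to show that $\E[X_i]\le r_i(\ell_i+3\eps)$.

Fix $i$ and the other values $v_{-i}$. Let $(x(t),p(t))$ be a most expensive favorite of the type $(t,v_{-i})$, and put
\[ y(t):=x_i(t),\qquad P(t):=p(t)-\sum_{j\ne i}v_jx_j(t). \]
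This is a single-item mechanism: the utility $U(t)=t\,y(t)-P(t)$ is nonnegative, and is at least $t\,y(t')-P(t')$ for every $t'$. Thus $U$ is convex with subgradient $y$. So $y$ is nondecreasing, and for $t\ge T$ we obtain Myerson's payment identity
\begin{equation}\label{eq:myerson}
P(t)-P(T)\ =\ t\,y(t)-T\,y(T)-\int_T^t y(u)\,du\ =\ \int_{y(T)}^{y(t)}\theta(\alpha)\,d\alpha ,
\end{equation}
where $\theta(\alpha):=\inf\{u\ge T:y(u)\ge\alpha\}$.

We have $p(t)-s_i\le P(t)\le t$ for all $t$. Therefore $X_i=0$ when $v_i\le T$, and $X_i\le P(v_i)-P(T)$ when $v_i>T$. In the latter case, each $\alpha\le y(v_i)$ has $T\le\theta(\alpha)\le v_i$. Averaging \eqref{eq:myerson} over $v_i$, which is independent of $v_{-i}$, gives
\begin{equation}\label{eq:oneitem}
\E[X_i\mid v_{-i}]\ \le\ \int_{y(T)}^1\theta(\alpha)\Pr[v_i\ge\theta(\alpha)]\,d\alpha\ \le\ r_i\,(1-y(T)),
\end{equation}
where the integrand is read as $0$ if $\theta(\alpha)=\infty$.

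Finally, some option of $M_0$ awards item $i$ with probability $1-\ell_i$ and costs at most $H$. Hence
\[ (1-\ell_i)T-H\ \le\ U(T)\ \le\ T\,y(T)+s_i . \]
So $1-y(T)\le\ell_i+2\eps$ whenever $s_i\le H$. Otherwise we use $1-y(T)\le1$; this case has probability at most $1/H\le\eps$ by \eqref{eq:tail}. Averaging \eqref{eq:oneitem} over $v_{-i}$ now gives $\E[X_i]\le r_i(\ell_i+3\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take the scale from Lemma~\ref{lem:gap} and the menu $M_0$ from Lemma~\ref{lem:excess}. A type with $p\le H$ keeps her favorite in $M_0$, so $\E[p\cdot\I(p\le H)]\le\REV_{M_0}(D)$. Taking expectations in \eqref{eq:split} gives
\[ \REV_M(D)\ \le\ \REV_{M_0}(D)+3\eps\,\REV_M(D)+\sum_i r_i\ell_i(M_0)+5\eps . \qedhere \]
\end{proof}

\subsection{Step 3: Selling the Leftovers}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $\ell_i:=\ell_i(M)$. Let $p(v)$ and $p^+(v)$ be the prices of the cheapest favorites of $v$ in $M$ and in $M^+$. Every new option costs at least $H\ge p(v)$, so $p^+(v)\ge p(v)$ for all $v$.

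Let $G_i$ be the event that $v_i\ge\rho_i$ and $s_i<H$. These events are disjoint. We claim that on $G_i$,
\[ p^+(v)\ \ge\ p(v)+\ell_i\rho_i-2H . \]
This is already shown if $\ell_i\rho_i\le2H$. Otherwise the new option for item $i$ costs $\ell_i\rho_i-H$, and its utility is
\[ v_i-\ell_i\rho_i+H\ >\ (1-\ell_i)v_i+s_i . \]
The right side is at least the utility of any option in $M$, and the other new options have negative utility. So $p^+(v)=\ell_i\rho_i-H$, and the claim follows from $p(v)\le H$.

By independence and \eqref{eq:tail}, we have $\Pr[G_i]\ge(1-\eps)\Pr[v_i\ge\rho_i]$ and $\sum_i\Pr[G_i]\le1/T$. Using also $\sum_i r_i\le1$,
\[ \E[p^+-p]\ \ge\ \sum_i\Pr[G_i]\,(\ell_i\rho_i-2H)\ \ge\ (1-\eps)^2\sum_i r_i\ell_i-2\eps\ \ge\ \sum_i r_i\ell_i-4\eps . \qedhere \]
\end{proof}

\section{Outline and Proofs: Rounding and Symmetries}\label{sec:proofs2}

The first step below adapts the coupling of~\cite{KMSSW19}, and the second adapts the linear program of~\cite{DW12}. The scale is fixed throughout.

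\subsection{Step 1: Coupling with the Rounded Instance}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
Draw $v$ from $D$, and define $w$ independently in each coordinate. If $v_i<T$ and $\lfloor v_i\rfloor_\delta=z\in L$, set $w_i:=z$ with probability $\tilde q_{iz}/q_{iz}$, and put $Y_i:=1/q_{iz}$. Otherwise put $Y_i:=0$. In every case where $w_i$ was not set to $z$, let $w_i:=0$. Then $w$ has distribution $\tilde D$, $w\le v$ coordinatewise, and $\E[Y_i]\le m$.

By \eqref{eq:round}, $q_{iz}-\tilde q_{iz}\le\delta q_{iz}+2\eta$. So whenever $v_{(1)}<T$, every item $i$ satisfies
\[ \E[v_i-w_i\mid v]\ \le\ (\delta v_i+\delta)+(\delta v_i+2\eta TY_i)\ \le\ \Gamma(v):=2\delta v_{(1)}+\delta+2\eta T\sum_jY_j . \]
The two brackets account for rounding the value and for dropping it to zero. By \eqref{eq:tail} and~\eqref{eq:scale}, $\E[v_{(1)}\cdot\I(v_{(1)}<T)]\le1+\ln T\le\eps^{-2}$. Hence
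\begin{equation}\label{eq:gamma}
\E[\Gamma(v)\cdot\I(v_{(1)}<T)]\ \le\ 2\eps^2+\delta+2\eta Tnm\ =\ 2\eps^2+3\eps^4\ \le\ 3\eps^2 .
\end{equation}

We prove both inequalities at once. Let $(u,u')$ be either $(v,w)$ or $(w,v)$. Let $u$ buy her most expensive favorite $(x,p)$ in $M$, and let $u'$ buy her cheapest favorite $(x',(1-\eps)p')$ in $M'$. Then
\[ u\cdot x-p\ \ge\ u\cdot x'-p'\qquad\text{and}\qquad u'\cdot x'-(1-\eps)p'\ \ge\ u'\cdot x-(1-\eps)p . \]
Add these, and write $x_v$ and $x_w$ for the lotteries bought by $v$ and by $w$. In either case,
\[ \eps(p-p')\ \le\ (u-u')\cdot(x-x')\ =\ (v-w)\cdot(x_v-x_w)\ \le\ (v-w)\cdot x_v . \]
The lottery $x_v$ depends only on $v$ and has total mass at most $1$. So $\E[p-p'\mid v]\le\Gamma(v)/\eps$ when $v_{(1)}<T$. When $v_{(1)}\ge T$, which has probability at most $1/T$, we use $p-p'\le H$. With \eqref{eq:gamma} this gives $\E[p-p']\le3\eps+\eps$. The revenue of $M'$ is $(1-\eps)\E[p']\ge(1-\eps)\E[p]-4\eps$, as required.
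\end{proof}

\subsection{Step 2: The Linear Program}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Call a vector \emph{sorted} if its coordinates are nonincreasing within each class. Let $W$ be the set of sorted vectors in $(L\cup\{0\})^n$. Such a vector is determined by how often each $z\in L$ occurs in each class, so $|W|\le N$. Let $\mu(w)$ be the probability that a draw from $\tilde D$ sorts to $w$; it is a product of multinomial probabilities. Consider the following program, in the variables $(x^w,p^w)_{w\in W}$ and $\lambda$:
\begin{align*}
\text{Maximize}\quad&\sum_{w\in W}\mu(w)\,p^w+\sum_i\tilde r_i\lambda_i\\
\text{subject to}\quad&\lambda\in[0,1]^n\text{ is constant on each class},\\
&x^w\in\Delta\text{ is sorted},\quad x^w\le\mathbf 1-\lambda,\quad0\le p^w\le H&&\text{for all }w\in W,\\
&w\cdot x^w-p^w\ \ge\ \max\{0,\ w\cdot x^{w'}-p^{w'}\}&&\text{for all }w,w'\in W.
\end{align*}
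This is a linear program with rational coefficients and bit size $\poly(N,K)$. It suffices to pass between its solutions and cheap menus without losing value.

\emph{From solutions to menus.} Let $M$ consist of $(0,0)$ and the $\Sigma$-orbits of the options $(x^w,p^w)$. It is cheap, and $\ell_i(M)\ge\lambda_i$. For $w,w'\in W$ and $\sigma\in\Sigma$, the rearrangement inequality gives $w\cdot\sigma x^{w'}\le w\cdot x^{w'}$. So $(x^w,p^w)$ is a favorite of $w$, and by symmetry $(\sigma x^w,p^w)$ is a favorite of $\sigma w$. Thus $\Phi(M)$ is at least the objective value.

\emph{From menus to solutions.} Let $M$ be cheap, and let $(x(w),p(w))$ be a most expensive favorite of each $w\in(L\cup\{0\})^n$. With $\sigma$ uniform in $\Sigma$, put
\[ x^w:=\E_\sigma[\sigma^{-1}x(\sigma w)],\qquad p^w:=\E_\sigma[p(\sigma w)], \]
and let $\lambda_i$ be the average of $\ell_j(M)$ over the class of $i$. Since $\tilde D$ and $\tilde r$ are invariant under $\Sigma$, the objective value is $\Phi(M)$. The last constraint holds for \emph{all} $w,w'$, sorted or not, because it averages the statements that $\sigma w$ likes her own option at least as much as $(0,0)$ and as the option of $\sigma w'$. The bounds on $x^w$ and $p^w$ also follow by averaging.

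It remains to check that $x^w$ is sorted for $w\in W$. Let $i<j$ lie in one class, and let $\tau$ swap them. By construction, $x^{\tau w}=\tau x^w$ and $p^{\tau w}=p^w$. If $w_i=w_j$, then $\tau w=w$, and so $x^w_i=x^w_j$. If $w_i>w_j$, then the last constraint with $w'=\tau w$ gives $(w_i-w_j)(x^w_i-x^w_j)\ge0$, and so $x^w_i\ge x^w_j$.
\end{proof}

\end{document}
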